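\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PN}{\mathcal{P}_N}

\begin{document}

\title[Spectral accuracy of the fast Boltzmann algorithm]
{A short proof of spectral accuracy for the fast Boltzmann algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fast spectral method of Mouhot and Pareschi approximates the
Boltzmann collision operator with Fourier modes up to order $N$ and
$M$ directions per angular coordinate. We prove its consistency
theorem using only the Cauchy--Schwarz inequality, Taylor's formula
for the exponential and a cut in frequency. The collision integral is
never differentiated and no estimate on it is quoted. The result holds
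in $H^k$ for every $k\ge0$, instead of $k>d-1$. In dimension three the
quadrature weights originally printed have to be corrected, and this
is done without changing the nodes or the cost.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In kinetic theory a rarefied gas is represented by a density
$f(t,x,v)$, with $x,v\in\R^d$ and $d\ge2$, which solves the Boltzmann
equation $\partial_t f+v\cdot\nabla_x f=Q(f,f)$. The right-hand side is
\[
Q(f,f)(v)=\int_{\R^d\times\Sp^{d-1}}B\,
\big[f(v'_*)f(v')-f(v_*)f(v)\big]\,dv_*\,d\sigma ,
\]
where $v',v'_*=(v+v_*\pm|v-v_*|\sigma)/2$, and the kernel $B\ge0$ is a
function of the relative speed and of the deviation angle. We refer
to~\cite{Vi} for background.

Evaluating this integral is the expensive step of a deterministic
solver. Fourier--Galerkin schemes were introduced for this purpose by
Pareschi and Perthame~\cite{PP} and analyzed by Pareschi and
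Russo~\cite{PR}. Building on an idea of Bobylev and
Rjasanow~\cite{BR}, Mouhot and Pareschi~\cite{MP} replaced the
truncated operator $Q^R$ by a sum $Q^{R,M}$ over $M^{d-1}$ collision
directions. For hard spheres, among other models, this lowers the cost
to $O(M^{d-1}N^d\log N)$. Their main result~\cite[Theorem~3.4]{MP}
states that, for $k>d-1$ and $f\in H^k$,
\begin{multline}\label{eq:MP}
\|Q^R(f,f)-\PN Q^{R,M}(f_N,f_N)\|_{L^2}\\
\le C_1\,\frac{R^k\|f_N\|_{H^k}^2}{M^k}
+\frac{C_2}{N^k}\Big(\|f\|_{H^k}+\|Q^R(f_N,f_N)\|_{H^k}\Big).
\end{multline}
Here $\PN$ is the Fourier projection and $f_N=\PN f$. The constants do
not depend on $M$ or $N$, but $C_2$ depends on the size of $f$.

The proof in~\cite{MP} has four ingredients: an error formula for the
multidimensional rectangular rule; $k$ differentiations of the
collision integral with respect to a direction, on which the domain of
integration also depends; $L^2$ estimates derived from the $L^p$ theory
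of the gain term~\cite{Gu,MV}; and the consistency result
of~\cite[Corollary~5.4]{PR}. Later work has treated stability and
convergence~\cite{FM,HQY,GHL} and general
kernels~\cite{Wu,GHHH,Liu}. To our knowledge no other proof of the
dependence on $M$ in~\eqref{eq:MP} has been given.

In this paper we replace the four ingredients by two observations.
\begin{enumerate}
\item For one fixed direction, the collision operator is bounded from
$L^2\times L^2$ to $L^2$ by the Cauchy--Schwarz inequality. Hence high
frequencies can be discarded, in $Q^R$ and $Q^{R,M}$ alike.
\item On low frequencies there is almost no error. The kernel modes are
then exponentially close to polynomials in the direction, and the
quadrature is exact on these polynomials.
\end{enumerate}
A single inequality then gives both terms of~\eqref{eq:MP}. The
conclusion, Theorem~\ref{th:main}, is stronger than~\eqref{eq:MP}: it
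holds for all $k\ge0$, it is linear in the $H^k$ norm, and the term
$\|Q^R(f_N,f_N)\|_{H^k}$ is absent.

One point in the definition of $Q^{R,M}$ needs attention. For $d=2$ our
scheme is exactly that of~\cite{MP}. For $d=3$ the formula printed
in~\cite[Section~3.2]{MP} omits the Jacobian $\sin\theta$. We show in
the Appendix that~\eqref{eq:MP} is false for that formula, and remains
false if the Jacobian is merely inserted. We therefore keep the nodes
of~\cite{MP} and use as weight a partial Fourier sum of $|\sin\theta|$.
For $d\ge4$ only the nodes are prescribed in~\cite{MP}, and we complete
them in the same way.

Several of our tools are borrowed. The weights are a variant of the
rules of Fej\'er~\cite{Fe} and Clenshaw and Curtis~\cite{CC}. Smoothing
$|\sin\theta|$ in order to integrate plane waves on a uniform spherical
grid is also the device of Cecka and Darve~\cite{CD} for the fast
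multipole method. The fixed-direction operator is the integrand of the
classical $\omega$-representation~\cite{Vi}. Bounding a quadrature error
by polynomial approximation is standard, and kernel modes were
Taylor-expanded, for another purpose, in~\cite{PTV}. The division of the
error into two terms is that of~\cite{MP}, and the term in $N$ is
treated much as in~\cite{PR}.

Section~\ref{sec:scheme} defines the scheme and checks that the
quadrature is exact on polynomials. Section~\ref{sec:acc} proves the
two observations and the theorem. The Appendix contains counterexamples
and is not used in the proof.

\section{The collision operator and its angular discretization}
\label{sec:scheme}

All functions of $v$ are periodic, with period cell
$\mathcal D=[-\pi,\pi]^d$. For $f=\sum_l\hat f_l\,e^{il\cdot v}$ we set
\[
\|f\|^2=\frac1{(2\pi)^d}\int_{\mathcal D}|f|^2\,dv=\sum_l|\hat f_l|^2,
\qquad
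\|f\|_{H^k}^2=\sum_l(1+|l|^2)^k|\hat f_l|^2 .
\]
The projection $\PN$ keeps the modes with $\max_j|l_j|\le N$.

\subsection{Collisions along one direction}

The truncated operator of~\cite{MP} is defined by
\begin{multline*}
Q^R(g,f)(v)=\int_{|x|\le R}\int_{|y|\le R}
\tilde B(|x|,|y|)\,\delta(x\cdot y)\\
\big[g(v+y)f(v+x)-g(v+x+y)f(v)\big]\,dx\,dy ,
\end{multline*}
where $\tilde B=2^{d-1}|x+y|^{2-d}B$, with $B$ evaluated at the
collision $v'=v+x$, $v'_*=v+y$. Write $x=\rho e$, with $\rho\in\R$ and
$e$ in the half-sphere $\Sp^{d-1}_+$. Then
$dx=|\rho|^{d-1}d\rho\,de$, and $\delta(x\cdot y)\,dy$ is $|\rho|^{-1}$
times Lebesgue measure on $e^\perp$. Thus
$Q^R=\int_{\Sp^{d-1}_+}Q_e\,de$, where
\begin{equation}\label{eq:Qe}
Q_e(g,f)(v)=\int_{Z_e}K\,\big[g(v+y)f(v+x)-g(v+z)f(v)\big]\,dz .
\end{equation}
Here $dz$ is Lebesgue measure on $\R^d$, and
\[
Z_e=\{z=x+y:\ x\in\R e,\ y\in e^\perp,\ |x|,|y|\le R\},
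\qquad K=|x|^{d-2}\tilde B(|x|,|y|).
\]
The norms of $K$ on the cylinder $Z_e$ do not depend on $e$. We assume
\begin{equation}\label{eq:K}
\|K\|_{L^2}<\infty .
\end{equation}
Since $K\le2^{d-1}B$, this holds whenever $B$ is bounded on the
truncated domain, which is the setting of~\cite{MP}. Kernels with only
$K\in L^1$ are covered by Remark~1 below.

On Fourier modes, $Q_e(e^{im\cdot v},e^{il\cdot v})
=[\beta_e(l,m)-\beta_e(m,m)]\,e^{i(l+m)\cdot v}$, with
\[
\beta_e(l,m)=\int_{Z_e}K\,e^{i(l\cdot x+m\cdot y)}\,dz .
\]
When $\tilde B=a(|x|)\,b(|y|)$, this is a function of $l$ times a
function of $m$, so each $Q_e$ can be evaluated by FFT. This explains
the speed of the method, but we shall not need it.

\subsection{The quadrature rule}

The half-sphere is parametrized by $\theta\in[0,\pi]^{d-1}$ through
\[
e(\theta)=(\cos\theta_1,\ \sin\theta_1\cos\theta_2,\ \dots,\
\sin\theta_1\cdots\sin\theta_{d-1}),\qquad
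de=\prod_{j=1}^{d-1}\sin^{d-1-j}\theta_j\,d\theta_j .
\]
The nodes are $e_p=e(\pi p/M)$, for $p\in\{0,\dots,M-1\}^{d-1}$. Let
\[
s_M(t)=\frac2\pi-\frac4\pi\sum_{1\le j\le M/2}\frac{\cos2jt}{4j^2-1}
\]
be the Fourier sum of degree $M$ of $|\sin t|$. Put
$\omega_r(t)=\sin^rt$ for even $r$, and
$\omega_r(t)=s_M(t)\sin^{r-1}t$ for odd $r$. We define
\[
Q^{R,M}=\sum_pw_p\,Q_{e_p},\qquad
w_p=\prod_{j=1}^{d-1}\frac\pi M\,
\omega_{d-1-j}\Big(\frac{\pi p_j}M\Big).
\]
So $w_p=\pi/M$ for $d=2$, and $w_p=(\pi/M)^2s_M(\pi p_1/M)$ for $d=3$.
Since $\sum_{j\ge1}(4j^2-1)^{-1}=1/2$, we have $0<s_M<4/\pi$. Hence the
weights are non-negative, and
\begin{equation}\label{eq:mass}
\sum_pw_p\le4^{d-1},\qquad |\Sp^{d-1}_+|\le4^{d-1}.
\end{equation}

\begin{lemma}\label{lem:exact}
Let $n=M-d+2$. For every even polynomial $P$ on $\R^d$ of degree less
than $n$, one has $\sum_pw_pP(e_p)=\int_{\Sp^{d-1}_+}P(e)\,de$.
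\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $u$ be a $\pi$-periodic trigonometric polynomial of degree less than
$n$, and let $0\le r\le d-2$. Then
\begin{equation}\label{eq:1d}
\frac\pi M\sum_{q=0}^{M-1}(u\,\omega_r)\Big(\frac{\pi q}M\Big)
=\int_0^\pi u\,\omega_r\,dt=\int_0^\pi u\,\sin^rt\,dt .
\end{equation}
The first equality holds because $u\,\omega_r$ is $\pi$-periodic of
degree less than $2M$. The second is trivial for even $r$. For odd $r$,
it holds because $u\sin^{r-1}t$ has degree less than $M$, and so is
orthogonal to $|\sin t|-s_M$.

Now take $P(e)=e^\alpha$, with $|\alpha|$ even and less than $n$. Both
the sum and the integral factorize, since
\[
P(e(\theta))=\prod_{j=1}^{d-1}u_j(\theta_j),\qquad
u_j(t)=(\cos t)^{\alpha_j}(\sin t)^{\alpha_{j+1}+\dots+\alpha_d}.
\]
If all the $\alpha_j$ are even, \eqref{eq:1d} applies to every factor.
Otherwise consider the first $j$ with $\alpha_j$ odd. Then $j<d$ and
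both exponents in $u_j$ are odd, so $u_j$ is $\pi$-periodic and
$u_j(\pi-t)=-u_j(t)$. By~\eqref{eq:1d} this factor is zero in both the
sum and the integral.
\end{proof}

\section{Spectral accuracy}\label{sec:acc}

\subsection{Two elementary estimates}

We begin with the bound for a single direction.

\begin{lemma}\label{lem:L2}
Let $A=2(2\pi+3R)^{d/2}\|K\|_{L^2}$. For every unit vector $e$,
\[
\|Q_e(g,f)\|\le A\,\|g\|\,\|f\|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:L2}]
By the Cauchy--Schwarz inequality in $z$, the squared norms of the gain
and loss terms in~\eqref{eq:Qe} are at most
$(2\pi)^{-d}\|K\|_{L^2}^2$ times, respectively,
\[
\int_{\mathcal D}\int_{Z_e}|g(v+y)f(v+x)|^2\,dz\,dv
\quad\text{and}\quad
\int_{\mathcal D}\int_{Z_e}|g(v+z)f(v)|^2\,dz\,dv .
\]
The translation $v\to v-x$, followed by the reflection $x\to-x$ of
$Z_e$, turns the first integral into the second. Finally $v+Z_e$ lies in
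a cube of side $3R$, so periodicity gives
$\int_{Z_e}|g(v+z)|^2\,dz\le(2\pi+3R)^d\|g\|^2$.
\end{proof}

Next we show that the angular error is exponentially small on low
frequencies.

\begin{lemma}\label{lem:low}
Let $n=M-d+2\ge1$ and $L=n/(12R)$. If $\hat h_l=0$ for $|l|>L$, then
\[
\|Q^R(h,h)-Q^{R,M}(h,h)\|\le4^d\,\|K\|_{L^1}\,2^{-n}(2L+1)^d\,\|h\|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Let $|l|,|m|\le L$. In $\beta_e(l,m)$, replace the exponential by its
Taylor polynomial of degree $n-1$. Since
$|l\cdot x+m\cdot y|\le n/6$ and $n!\ge(n/3)^n$, the error is at most
$2^{-n}\|K\|_{L^1}$. What remains is a linear combination of the
integrals
\[
\int_{Z_e}K\,(l\cdot x)^a(m\cdot y)^b\,dz
=c_{ab}\,(l\cdot e)^a\big(|m|^2-(m\cdot e)^2\big)^{b/2},
\qquad a+b<n .
\]
By the symmetries of the cylinder, $c_{ab}$ does not depend on $e$, and
it vanishes unless $a$ and $b$ are both even. We thus have an even
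polynomial in $e$ of degree less than $n$, to which
Lemma~\ref{lem:exact} applies. By~\eqref{eq:mass}, the quadrature error
on $\beta_e(l,m)-\beta_e(m,m)$ is therefore at most
$4^d\,2^{-n}\|K\|_{L^1}$. It remains to sum over $l$ and $m$, using
$(\sum_l|\hat h_l|)^2\le(2L+1)^d\|h\|^2$.
\end{proof}

\subsection{The consistency theorem}

A cut in frequency now gives the result.

\begin{theorem}\label{th:main}
Assume~\eqref{eq:K} and let $k\ge0$. There is a constant $C$, depending
only on $d$, $k$, $R$ and $K$, such that for all $f\in H^k$ and all
$M,N\ge1$,
\[
\|Q^R(f,f)-\PN Q^{R,M}(f_N,f_N)\|
\le C\,\frac{R^k}{M^k}\,\|f_N\|\,\|f_N\|_{H^k}
+\frac{C}{N^k}\,\|f\|\,\|f\|_{H^k}.
\]
In particular~\eqref{eq:MP} holds with $C_1=C$ and $C_2=C\|f\|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The error is $E_1(f,f)+\PN E_2(f_N,f_N)$, where
\[
E_1(g,f)=Q^R(g,f)-\PN Q^R(g_N,f_N),\qquad E_2=Q^R-Q^{R,M}.
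\]
Let $E$ be either of these bilinear maps. By Lemma~\ref{lem:L2}
and~\eqref{eq:mass}, its norm from $L^2\times L^2$ to $L^2$ is at most
$4^dA/2$. Given $g\in H^k$ and $L>0$, let $h$ be the sum of the modes of
$g$ with $|l|\le L$, so that $\|g-h\|\le L^{-k}\|g\|_{H^k}$. From
$E(g,g)=E(h,h)+E(g-h,g)+E(h,g-h)$ we get
\begin{equation}\label{eq:cut}
\|E(g,g)\|\le\|E(h,h)\|+4^dA\,L^{-k}\,\|g\|\,\|g\|_{H^k}.
\end{equation}

For $E_1$, take $g=f$ and $L=N/2$. Both $h$ and $Q^R(h,h)$ are left
unchanged by $\PN$, so $E_1(h,h)=0$. This gives the term in $N$.

For $E_2$, take $g=f_N$ and $L=n/(12R)$, with $n=M-d+2$. If $M\ge2d$,
then $n\ge M/2$, and Lemma~\ref{lem:low} gives
\[
\|E_2(f_N,f_N)\|\le4^d\Big[\|K\|_{L^1}\,2^{-n}\Big(1+\frac n{6R}\Big)^d
+A\Big(\frac{12R}n\Big)^k\Big]\,\|f_N\|\,\|f_N\|_{H^k}.
\]
The bracket is at most $C(R/M)^k$, which gives the term in $M$. For the
finitely many $M<2d$, the bound on the norm of $E_2$ is enough.
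\end{proof}

\Remarks

1. The models in the Appendix of~\cite{MP} have $K=c\,|x|^\gamma$. They
satisfy~\eqref{eq:K} for $\gamma>-1/2$, and $K\in L^1$ for $\gamma>-1$.
The proof extends to any $K\in L^1$ as follows. The norm
$[f]=\sum_l|\hat f_l|$ dominates $\sup|f|$ and does not increase when
modes are removed. Minkowski's inequality in~\eqref{eq:Qe} gives
\[
\|Q_e(g,f)\|\le2\|K\|_{L^1}\min\big([g]\,\|f\|,\ \|g\|\,[f]\big).
\]
Use this instead of Lemma~\ref{lem:L2} in deriving~\eqref{eq:cut}, with
the $L^2$ norm on the factor $g-h$. The estimate of
Theorem~\ref{th:main} follows, with $[f_N]$ and $[f]$ in place of
$\|f_N\|$ and $\|f\|$. For $k>d-1\ge d/2$ we have
$[f]\le C\|f\|_{H^k}$, so~\eqref{eq:MP} holds again, with $C_2=C[f]$.
One can still take $C_2=C\|f\|$ whenever $Q^R$ itself is bounded on
$L^2\times L^2$, as it is taken to be in~\cite{MP}, because the estimate
of $E_1$ uses nothing else.
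\smallskip

2. The quadrature enters only through Lemma~\ref{lem:exact} and a bound
on $\sum_p|w_p|$. So the theorem holds, with $n$ in place of $M$, for
any family of rules that have this sum bounded and are exact on even
polynomials of degree less than $n$. This includes the product of a
Gauss--Legendre rule in $\cos\theta_1$ and a uniform azimuthal rule,
used for instance in~\cite{Liu}.
\smallskip

3. The argument for $E_1$ applies equally to $Q^{R,M}$ and gives
\[
\|Q^{R,M}(f,f)-\PN Q^{R,M}(f_N,f_N)\|\le CN^{-k}\|f\|\,\|f\|_{H^k}
\]
uniformly in $M$. This controls the error on the moments considered
in~\cite[Section~3.3]{MP}, without the loss of $d$ derivatives that
occurs there.

\section{Conclusions}

The spectral accuracy of the fast algorithm follows from an $L^2$ bound
for a single collision direction and from the exactness of the angular
rule on polynomials. The errors in $N$ and in $M$ are two instances of
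inequality~\eqref{eq:cut}, and no lower bound on the regularity is
needed. In dimension three the uniform grid can be kept, provided that
$\sin\theta$ is replaced by $s_M(\theta)$ in the weights.

\appendix
\section*{Appendix: Remarks on the weights and on the constants}

We show here that the correction of the weights, and the dependence of
the constants on $f$ and $k$, cannot be avoided. Take $\tilde B=1$ and
$f=1+\cos(l\cdot v)$, with $l\in\mathbb Z^d\setminus\{0\}$. Averaging
the integrand of~\eqref{eq:Qe} over the signs of $x$ and $y$ gives
\[
Q_e(f,f)=-\lambda(e)\cos(l\cdot v),\qquad
\lambda(e)=\int_{Z_e}K\,\big(1-\cos(l\cdot x)\big)
\big(1-\cos(l\cdot y)\big)\,dz .
\]
The function $\lambda$ is non-negative, and positive when $e$ is neither
parallel nor orthogonal to $l$. By the expansion in the proof of
Lemma~\ref{lem:low}, it is an entire function of $(l\cdot e)^2$. Letting
$N\to\infty$, we see that~\eqref{eq:MP} requires the quadrature error on
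$\lambda$ to be $O(M^{-k})$.

\medskip\noindent{\em The weights in dimension three.}
Take $l=(1,1,0)$ and write $e=e(\theta,\varphi)$. With the constant
weights $\pi^2/M^2$ printed in~\cite{MP}, the sums converge to
$\iint\lambda\,d\theta\,d\varphi$. This is strictly larger than the
correct value $\iint\lambda\sin\theta\,d\theta\,d\varphi$, so the scheme
is not consistent.

Now use the weights $(\pi/M)^2\sin(\pi p_1/M)$. Neither the sum nor the
integral changes if $\lambda$ is symmetrized under
$\theta\to\pi-\theta$. The symmetrized function is smooth, and it is
$\pi$-periodic in $\varphi$ because
$e(\pi-\theta,\varphi)=-e(\theta,\varphi+\pi)$. The rule in $\varphi$
therefore has error $O(M^{-4})$. The Euler--Maclaurin formula in
$\theta$ then shows that the sum minus the integral equals
\[
-\frac{\pi^3}{6M^2}\,\lambda(1,0,0)+O(M^{-4}).
\]
Since $\lambda(1,0,0)>0$, estimate~\eqref{eq:MP} fails for every $k>2$.
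This second-order behavior of uniform spherical grids is well known; see
for example~\cite{CD}.

\medskip\noindent{\em The constant $C_2$ depends on $f$.}
Take $l=(N+1,0,\dots,0)$ and replace $f$ by $tf$. Then $f_N$ is
constant, and the left-hand side of~\eqref{eq:MP} equals $c\,t^2$, with
$c>0$ independent of $M$. As $M\to\infty$, the right-hand side tends to
$C_2N^{-k}t\,\|f\|_{H^k}$. So $C_2$ must grow at least linearly in $t$.

\medskip\noindent{\em The constant $C_1$ depends on $k$.}
Take $d=2$ and $l=(1,0)$. Then
\[
\lambda=4R^2\Big(1-\frac{\sin(R\cos\theta)}{R\cos\theta}\Big)
\Big(1-\frac{\sin(R\sin\theta)}{R\sin\theta}\Big)
=\sum_{j\ge0}c_j\cos2j\theta ,
\]
with exponentially decaying $c_j$, and the quadrature error is
$\pi\sum_{j\ge1}c_{jM}$. We have $\|f\|_{H^k}^2\le2^{k+1}$. If $C_1$
were independent of $k$, letting $k\to\infty$ would make this error
vanish for all $M>2R$. M\"obius inversion would then give $c_M=0$ for
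all $M>2R$. But $\lambda$ is not a trigonometric polynomial, since it
grows faster than any exponential for $\theta=it$, $t\to\infty$.

\end{document}
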